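\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\fun}[1]{\mathsf{#1}}

\title{Nontrivial Lumpings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of deciding whether a finite Markov chain can be lumped at all, that is, whether it has a bisimulation equivalence other than the identity and the total relation. We show that this is $\NP$-complete already for the simple random walk on a planar cubic graph, where it asks for a nontrivial equitable partition. It is also $\NP$-complete for primitive digraphs of every fixed out-degree $k\geq 2$. This determines the complexity of recognising the totally simple graphs of D'Angeli and Rodaro, and it leads to a dichotomy for coalgebras of analytic functors. The main technical result is a rigidity theorem for a family of cubic graphs: each of their nontrivial equitable partitions consists of a perfect code and its complement. In particular, \emph{no} assumption is made on the size or the shape of the quotient.
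\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper we determine how hard it is to decide whether a finite Markov chain admits an exact reduction of its state space. The reductions we consider are \emph{lumpings} \cite{KS}: partitions of the states such that the probability of moving into a class depends only on the current class. The same notion is known as probabilistic bisimulation in concurrency theory \cite{LS}, as an equitable partition in algebraic graph theory \cite{GR}, and as a balanced colouring in network dynamics \cite{SGP}. All of these are congruences of coalgebras \cite{Rut}.

When an initial partition is given, its coarsest refinement to a lumping can be computed in near-linear time \cite{PT,DHS}. Without an initial partition this tells us nothing, because the partition with a single class is always a lumping. So is the partition into singletons. The useful lumpings lie between the two, and there are algorithms that enumerate them \cite{KC}, but none that is known to run in polynomial time. We are thus left with the following question:
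\begin{center}
Can we decide efficiently whether a Markov chain has a lumping\\
with more than one class and fewer classes than states?
\end{center}

Hardness results are known when the quotient is prescribed or restricted. It is $\NP$-complete to decide whether a cubic graph has a perfect code \cite{Kra94}, and a perfect code is a particular lumping with two classes. The same paper treats completely regular codes, whose distance partitions are lumpings of a special shape. Hardness is also known for covers of a fixed graph \cite{AFS}, for role assignments \cite{FP}, and for several kinds of labellings from distributed computing \cite{CP}. The closest work is that of D'Angeli and Rodaro \cite{DR}. They call a digraph of constant out-degree \emph{totally simple} if all its road colourings are simple automata, and they show that this holds precisely when the digraph has no nontrivial lumping. They bring up the complexity of this property, and prove $\NP$-completeness for the variant in which the lumping has to be Eulerian. As far as we know, the unrestricted question was open, both for digraphs and for undirected graphs.

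Here we answer it in both settings. The difficulty is that a negative instance must be free of nontrivial lumpings of \emph{every} size and shape. Moreover, the lumpings of a positive instance cannot be local, since lumpings with a small class can be found in polynomial time (Proposition~\ref{prop:small}). We recall the basic notions in Section~\ref{sec:prelim}, together with the dual description of a lumping by its coherent sets.

The main technical work is done in Section~\ref{sec:cubic}. From a cubic graph $H$ we build a connected cubic graph whose nontrivial lumpings correspond bijectively to the perfect codes of $H$ (Theorem~\ref{thm:rigid}). The proof measures the density of a small pendant subgraph in each class. A counting argument shows that this density takes only two values. If one of them is zero, then all singletons are coherent. If both are positive, then divisibility leaves at most four classes, and these cases can be inspected. It follows that the problem is $\NP$-complete for planar cubic graphs, and that it is hard even to distinguish graphs with a two-class lumping from graphs with no nontrivial lumping (Corollary~\ref{cor:cubic}).

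Finally, in Section~\ref{sec:directed} we treat digraphs of out-degree two by a different construction. We deduce that total simplicity is $\coNP$-complete for every out-degree $k\geq2$ (Corollary~\ref{cor:kout}). We also deduce that, assuming $\PT\neq\NP$, nontrivial congruences of coalgebras for a finite sum of functors $X^n/\Gamma$ can be detected in polynomial time exactly when all the groups $\Gamma$ are trivial (Theorem~\ref{thm:dichotomy}).

\section{Lumpings and coherent sets}\label{sec:prelim}

We fix terminology and collect the known facts that we need. For background, see \cite{KS,GR}.

\paragraph{Graphs and digraphs}
A \emph{digraph} is finite and may have loops and parallel edges. It is \emph{$k$-out} if exactly $k$ edges leave every vertex. It is \emph{primitive} if it is strongly connected and the lengths of its cycles have greatest common divisor $1$. A \emph{graph} is finite, undirected and simple. We view it as a digraph with an edge in each direction, so that a cubic graph is a $3$-out digraph. For a vertex $x$ and a set $Y$ of vertices, $A(x,Y)$ denotes the number of edges from $x$ into $Y$.

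\begin{definition}\label{def:lumping}
A \emph{lumping} of a digraph is a partition $\Pi$ of its vertices such that $A(x,D)=A(x',D)$ whenever $D\in\Pi$ and $x,x'$ lie in the same class. If that class is $C$, we write $b(C,D)$ for the common value. A lumping is \emph{discrete} if all its classes are singletons, and \emph{nontrivial} if it is not discrete and has at least two classes.
\end{definition}

For a $k$-out digraph these are the lumpings of the Markov chain that follows a uniformly random edge. For a graph they are the equitable partitions. We write $[x]$ for the class of $x$.

\begin{example}\label{ex:code}
A \emph{perfect code} of a graph is a set $X$ of vertices that meets every closed neighbourhood exactly once. In a cubic graph on $n$ vertices, a perfect code has $n/4$ elements, and it forms a nontrivial lumping together with its complement.
\end{example}

\begin{example}\label{ex:golden}
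Let $\xi$ be a $\{0,1\}$-valued function on the vertices of a $2$-out digraph. Suppose that
\begin{equation}\label{eq:exactone}
\xi(x)+\xi(y)+\xi(z)=1
\end{equation}
whenever the two edges leaving $x$ end in $y$ and $z$. Then the two level sets of $\xi$ form a lumping.
\end{example}

\paragraph{Coherent sets}
Call a set of vertices \emph{coherent} for a partition if it is a union of classes. The coherent sets form a Boolean algebra, which determines the partition. Put
\[
\Diamond_j Y=\{x\mid A(x,Y)=j\}.
\]
The next lemma is an elementary instance of the description of bisimulations by coherent predicates in \cite{HKP} and \cite[Proposition~3.2]{GHK}.

\begin{lemma}\label{lem:coherent}
A partition is a lumping if and only if its coherent sets are closed under all the operations $\Diamond_j$.
\end{lemma}
\begin{proof}
Both conditions say that $A(-,Y)$ is constant on classes for every coherent set $Y$.
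\end{proof}

We will show that a lumping is discrete by defining every singleton from known coherent sets, using Boolean operations and the $\Diamond_j$. In particular, the set of vertices with an edge into a coherent set is again coherent. We use this without further mention.

\begin{proposition}\label{prop:small}
For fixed $c$, one can decide in polynomial time whether a digraph has a nontrivial lumping with a class of size at most $c$.
\end{proposition}
\begin{proof}
For every nonempty proper subset $C$ of the vertex set $V$ with $|C|\leq c$, compute the coarsest lumping that refines $\{C,V\setminus C\}$ \cite{DHS}. If one of these is not discrete, then it is a lumping of the required kind. Conversely, if $C$ is a class of a nontrivial lumping $\Pi$, then $\Pi$ refines the lumping computed for $C$, so the latter is not discrete.
\end{proof}

\paragraph{Two hard problems}
We use the $\NP$-completeness of the following problems.
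\begin{enumerate}
\item Does a given cubic graph have a perfect code \cite{Kra94}? This remains $\NP$-complete for planar cubic graphs \cite{KK,Kra91}.
\item Given a set of clauses, each a triple of distinct variables, is there an assignment that makes exactly one variable true in every clause? This is \emph{positive one-in-three satisfiability} \cite{Sch}, \cite[Problem LO4]{GJ}.
\end{enumerate}

\section{Lumpings of cubic graphs}\label{sec:cubic}

Throughout this section, $H$ is a cubic graph whose order $h$ is congruent to $4$ or $8$ modulo $12$. It need not be connected. We will see in Corollary~\ref{cor:cubic} that the condition on $h$ is harmless.

\subsection{Construction and first properties}

The basic building block is a small rooted graph without symmetries.

\begin{definition}\label{def:leaf}
The \emph{leaf} $L$ consists of a cycle $0,1,\dots,7$ and three further vertices: the \emph{root} $r$, adjacent to $4$ and $7$; a vertex $\beta$, adjacent to $0$, $2$ and $3$; and a vertex $\gamma$, adjacent to $1$, $5$ and $6$.
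\end{definition}

Thus $L$ has $11$ vertices and $16$ edges. The root has degree $2$ and all other vertices have degree $3$. The vertices at distance $1$, $2$ and $3$ from $r$ form the sets
\[
L_1=\{4,7\},\qquad L_2=\{0,3,5,6\},\qquad L_3=\{1,2,\beta,\gamma\}.
\]

\begin{lemma}\label{lem:leaf}
The leaf has the following properties.
\begin{enumerate}
\item[(i)] It is planar, connected and bridgeless, and no neighbour of $r$ lies on a triangle.
\item[(ii)] Its only perfect code containing $r$ is $\{r,\beta,\gamma\}$.
\item[(iii)] Every lumping of $L$ in which $\{r\}$ is a class is discrete.
\end{enumerate}
\end{lemma}
\begin{proof}
For planarity, draw $r$ and $\beta$ inside the cycle and $\gamma$ outside it. The rest of (i) can be read off from the definition.

The set in (ii) is a perfect code. Any perfect code containing $r$ avoids $L_1\cup L_2$. It must then contain $\gamma$ in order to cover $5$. Hence it avoids $1$ and $2$, and it contains $\beta$ in order to cover $0$.

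For (iii), the sets $L_1,L_2,L_3$ are coherent. So is $\{5,6\}$, the set of vertices of $L_2$ with a neighbour in $L_2$. Within $L_3$, the vertex $\gamma$ is the only one adjacent to $\{5,6\}$, the vertex $1$ is the only one adjacent to $\gamma$, and of the remaining two only $2$ is adjacent to $1$. So the four singletons in $L_3$ are coherent. Now $0$ and $3$ are the only neighbours in $L_2$ of $1$ and $2$, respectively. Next, $7$ and $4$ are the only neighbours in $L_1$ of $0$ and $3$. Finally, $6$ and $5$ are the only neighbours in $\{5,6\}$ of $7$ and $4$.
\end{proof}

\begin{definition}\label{def:G}
Number the edges of $H$ from $1$ to $m$. The graph $G=G(H)$ is obtained in three steps.
\begin{enumerate}
\item Replace the $i$-th edge $uv$ by eight new vertices $a_i,a_i',c_i,z_i,y_i,\bar y_i,g_i,g_i'$ with
\begin{itemize}
\item the edges $ua_i$ and $va_i'$ and the cycle $a_i\,c_i\,a_i'\,z_i$;
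\item the path $c_i\,g_i\,y_i\,\bar y_i\,z_i$;
\item the edges $g_i'y_i$ and $g_i'\bar y_i$.
\end{itemize}
The vertices present after this step form the \emph{core}. The $g_i$ and $g_i'$ are the \emph{gates}.
\item Choose one edge in each component of $H$. Let $\pi$ permute the numbers of the chosen edges cyclically and fix all other numbers. Join $g_i$ to $g'_{\pi(i)}$ by a path with $\ell_i$ new inner vertices, called \emph{supports}.
\item For every support $s$, add a copy of $L$ and join its root to $s$. We call these copies the \emph{leaves} of $G$.
\end{enumerate}
Since $m=3h/2$, the order of $G$ is
\[
n=h+8m+12\sum_i\ell_i=4q,\qquad\text{where}\quad q=\frac{13h}{4}+3\sum_i\ell_i .
\]
We take $\ell_i=i$ for $i<m$. We let $\ell_m$ be the least integer $\geq m$ for which
\begin{equation}\label{eq:rough}
q\text{ has no prime factor below }200.
\end{equation}
\end{definition}

The assumption on $h$ ensures that $3$ does not divide $q$. By the Chinese remainder theorem, $\ell_m$ therefore exists, and $\ell_m-m$ is bounded by an absolute constant. Note that the $\ell_i$ are pairwise distinct and that $11$ does not divide $n$.

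\begin{proposition}\label{prop:codes}
The graph $G$ is connected and cubic, it is planar if $H$ is, and it can be computed in polynomial time. The map $X\mapsto X\cap V(H)$ is a bijection from the perfect codes of $G$ that contain all roots to the perfect codes of $H$.
\end{proposition}
\begin{proof}
The degrees and the running time are clear. The first step keeps each component connected, and the second step links the components.

Suppose that $H$ is planar. Draw the path $c_i\,g_i\,y_i\,\bar y_i\,z_i$ and the vertex $g_i'$ inside the cycle $a_i\,c_i\,a_i'\,z_i$. Then $g_i$ and $g_i'$ lie on a common face, in which the path of supports can be drawn if $\pi(i)=i$. If there are several components, make this face the outer one for the chosen edge of each component, and arrange the components in a ring. The leaves can then be added by Lemma~\ref{lem:leaf}(i).

Let $X$ be a perfect code of $G$ that contains all roots, and let $\xi$ be its characteristic function. Then $X$ contains no support and no gate, and Lemma~\ref{lem:leaf}(ii) determines it on the leaves. Consider the gadget of an edge $uv$, and omit the index $i$. The code conditions at $g$, $g'$ and $\bar y$ read
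\[
\xi(c)+\xi(y)=1,\qquad \xi(y)+\xi(\bar y)=1,\qquad \xi(y)+\xi(\bar y)+\xi(z)=1 .
\]
They give $\xi(z)=0$ and $\xi(\bar y)=\xi(c)=1-\xi(y)$. The conditions at $y$ and $z$ now repeat those at $g'$ and $c$. The conditions at $c$, $a$ and $a'$ are equivalent to
\[
\xi(a)=\xi(v),\qquad \xi(a')=\xi(u),\qquad \xi(c)=1-\xi(u)-\xi(v).
\]
So $X$ is determined by its restriction to $H$. Moreover, the condition at a vertex $u$ of $H$ is the same in $G$ as in $H$, because $\xi(a)=\xi(v)$. Conversely, a perfect code of $H$ never contains both ends of an edge. Hence these formulae, with $\{r,\beta,\gamma\}$ chosen in each leaf, extend it to a perfect code of $G$.
\end{proof}

\subsection{Lumpings across a bridge}

In the next three subsections we fix a lumping $\Pi$ of $G$ with at least two classes. For distinct classes $K$ and $K'$, the number of edges between them is
\[
N(K,K')=|K|\,b(K,K')=|K'|\,b(K',K).
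\]
Let $Q$ be the graph on $\Pi$ in which $K$ and $K'$ are adjacent if $N(K,K')>0$. It is connected, because $G$ is. The following double count shows that each leaf is spread very evenly over the classes.

\begin{lemma}\label{lem:bridge}
Let $L$ be a leaf of $G$ with root $r$ and support $s$, and put $C=[r]$ and $D=[s]$. Then $C\neq D$, and $CD$ is a bridge of $Q$. Call the classes on the side of $C$ \emph{inner} and the others \emph{outer}. Let $N=N(C,D)$, and let $e$ be the number of edges between $C$ and $D$ that lie inside $L$. Then
\begin{equation}\label{eq:density}
\frac{|K\cap L|}{|K|}=
\begin{cases}
(e+1)/N&\text{if $K$ is inner,}\\
e/N&\text{if $K$ is outer.}
\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
Write $\delta(K)=|K\cap L|/|K|$, and let $K,K'$ be adjacent in $Q$. The number of edges between $K\cap L$ and $K'$ is $\delta(K)N(K,K')$. The number of edges between $K$ and $K'\cap L$ is $\delta(K')N(K,K')$. An edge inside $L$ contributes equally to both counts, and $rs$ is the only edge with exactly one end in $L$. Hence $\delta(K)=\delta(K')$ unless $\{K,K'\}=\{C,D\}$.

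If $C=D$, then $\delta$ is constant, with value $11/n$. So $n$ divides $11|K|$ for every class $K$. As $11$ does not divide $n$, there is only one class, contrary to our assumption.

Thus $C\neq D$, and the same count gives $\delta(C)-\delta(D)=1/N$. Since $\delta$ is constant along every other edge of $Q$, the edge $CD$ is a bridge and $\delta$ is constant on each of its two sides. Finally, $r\notin D$, so all edges at vertices of $D\cap L$ lie inside $L$. This gives $\delta(D)N=e$.
\end{proof}

We keep the notation of Lemma~\ref{lem:bridge}, and we write $Z$ for the union of the inner classes. All of this notation depends on the leaf. We now distinguish the cases $e=0$ and $e\geq1$.

\subsection{Lumpings with many classes}

\begin{lemma}\label{lem:inner}
If $e=0$ for a leaf $L$, then the eleven vertices of $L$ lie in distinct classes, and these are exactly the inner classes. Each of them has size $N$, and $x\mapsto[x]$ is an isomorphism from $L$ onto the subgraph of $Q$ that they induce.
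\end{lemma}
\begin{proof}
By \eqref{eq:density}, the classes that meet $L$ are exactly the inner ones. In particular $D\cap L=\emptyset$. Every vertex of $C$ has a neighbour in $D$, and only $r$ has a neighbour outside $L$, so $C\cap L=\{r\}$. It follows that $\Pi$ restricts to a lumping of $L$ in which $\{r\}$ is a class. This restriction is discrete by Lemma~\ref{lem:leaf}(iii). The sizes now follow from \eqref{eq:density}. The neighbours of $[x]$ in $Q$ are the classes of the neighbours of $x$, which gives the isomorphism.
\end{proof}

\begin{lemma}\label{lem:supports}
If $e=0$ for some leaf, then $e=0$ for every leaf. In this case the union of all leaves and the set of all supports are coherent.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:inner} there are at least twelve classes. A leaf with $e\geq1$ would meet all of them by \eqref{eq:density}, which is impossible. So Lemma~\ref{lem:inner} applies to every leaf. By Lemma~\ref{lem:leaf}(i), the inner classes of a leaf form a $2$-edge-connected component of $Q$.

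Fix a leaf $L$. We show in three steps that $Z$ is a union of leaves.

First, if $Z$ meets a leaf $L'$, then the components of $Q$ that belong to $L$ and $L'$ intersect. So they are equal, and $L'\subseteq Z$.

Second, $Z$ contains no support. Suppose that it contains the support $s'$ of a leaf $L'$ with root $r'$. Then $[s'][r']$ is a bridge of $Q$ with the end $[s']$ inside $Z$. The only such bridge is $CD$, so $[s']=C$ and $[r']=D$. The two sides of this bridge are then the inner classes of $L$ and those of $L'$. Hence $n=22N$, although $11$ does not divide $n$.

Third, $Z$ avoids the core. A vertex of $Z$ has a neighbour in each inner class adjacent to its own. If it lies in the core, then so does this neighbour, since $Z$ contains no support. So if $Z$ meets the core, we can walk inside the core to adjacent vertices $x$ and $x'$ in the classes of the vertices $1$ and $2$ of $L$. These two classes have distance $3$ from $C$ in $Q$, and only vertices of $C$ have neighbours outside $Z$. Therefore every vertex within distance $2$ of $x$ or $x'$ lies in $Z\setminus C$. No gate lies in $Z\setminus C$, because a gate is adjacent to a support. But every core vertex outside $V(H)$ is within distance $2$ of a gate. So $x$ and $x'$ both belong to $V(H)$. This is impossible, as $V(H)$ is an independent set in $G$.

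Thus $Z$ is a union of leaves. Every vertex of $D$ lies outside $Z$ and has a neighbour in $Z$, so it is a support. Since $L$ was arbitrary, both claims follow.
\end{proof}

\begin{proposition}\label{prop:many}
If $e=0$ for some leaf, then $\Pi$ is discrete.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:supports}, the core and the set of supports are coherent. We first separate the types of core vertices. The gates are the core vertices adjacent to a support. The $y_i$ are the core vertices with two gates as neighbours. Among the core vertices with exactly one such neighbour, the $\bar y_i$ are adjacent to some $y_j$ and the $c_i$ are not. Among the gates, the $g_i$ are adjacent to some $c_j$ and the $g_i'$ are not. So each of these types forms a coherent set.

Let $S_1$ be the set of supports adjacent to some $g_i$. Let $S_{j+1}$ be the set of supports that are adjacent to $S_j$ and do not belong to $S_1\cup\dots\cup S_j$. Then $S_j$ is coherent, and it consists of the $j$-th supports of the paths. Since the lengths $\ell_i$ are distinct, $g'_{\pi(i)}$ is the only gate of its type adjacent to $S_{\ell_i}$. So it forms a class by itself. Walking back along the path, we find that every support and every $g_i$ forms a class by itself.

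The same then holds for $c_i$, $y_i$ and $\bar y_i$, each of which is the only neighbour of its type of a vertex already found. It also holds for $z_i$, the remaining neighbour of $\bar y_i$. The remaining neighbours of $c_i$ form the coherent set $\{a_i,a_i'\}$. Their remaining neighbours form the coherent set $\{u,v\}$ of ends of the $i$-th edge of $H$. Every vertex of $H$ is the only common end of two edges, so it forms a class by itself. Adjacency to $u$ then separates $a_i$ from $a_i'$.

Finally, for each leaf we now have $D=\{s\}$. Since $s$ has only one neighbour in the leaves, $N=1$. By Lemma~\ref{lem:inner}, the inner classes are singletons.
\end{proof}

\subsection{Lumpings with few classes}

\begin{lemma}\label{lem:divisible}
If $e\geq1$ for a leaf $L$, then $q$ divides $N$ and the size of every class.
\end{lemma}
\begin{proof}
Let $t$ be the number of vertices of $L$ in outer classes. Summing the class sizes given by \eqref{eq:density}, we get
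\[
n=\frac{(11-t)N}{e+1}+\frac{tN}{e},
\qquad\text{that is,}\qquad
4q\,e(e+1)=(11e+t)\,N .
\]
We have $1\leq e\leq16$ and $t\leq10$, so $0<11e+t<200$. By \eqref{eq:rough}, $q$ divides $N$. By \eqref{eq:density}, $N$ divides $e|K|$ or $(e+1)|K|$ for every class $K$. Both $e$ and $e+1$ are coprime to $q$, so $q$ divides $|K|$.
\end{proof}

\begin{proposition}\label{prop:few}
If $e\geq1$ for a leaf $L$, then $\Pi=\{C,D\}$ and $C$ is a perfect code.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:divisible} we can write $N=\nu q$ and $|Z|=\sigma q$, where $\nu\geq1$ and $\sigma\in\{1,2,3\}$. Summing $|K\cap L|$ over all classes and using \eqref{eq:density} gives $11N=en+|Z|$. Hence
\begin{equation}\label{eq:four}
11\nu=4e+\sigma .
\end{equation}
We go through the possible values of $\nu$.

\medskip\noindent\emph{Case $\nu\geq4$.}
Since $N\leq3|C|$ and $N\leq3|D|$, both classes have size $2q$. So $\sigma=2$ and $\nu\in\{4,6\}$, and \eqref{eq:four} leaves only $\nu=6$. Then all edges run between $C$ and $D$. This is impossible, because $G$ contains a triangle.

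\medskip\noindent\emph{Case $\nu=1$.}
Here $\sigma=3$ and $e=2$. So $D$ is the only outer class, $|D|=q$ and $b(D,C)=1$. Hence $b(D,D)=2$. By \eqref{eq:density}, $D\cap L$ has two vertices. Each of them needs two neighbours in $D\cap L$, which is impossible.

\medskip\noindent\emph{Case $\nu=2$.}
Here $\sigma=2$ and $e=5$. An outer class of size $q$ would meet $L$ in $5/2$ vertices. So $D$ is the only outer class, $|D|=2q$ and $b(D,C)=1$. There are two possibilities for the inner classes.

Suppose that $C$ is the only inner class. Then every vertex has exactly one neighbour in the other class. By Lemma~\ref{lem:bridge}, for a support this neighbour is the root of its leaf. So every gate lies in the same class as the adjacent support. The triangle $y_i\,\bar y_i\,g_i'$ lies in one class, for otherwise one of its vertices would have two neighbours in the other class. Thus all three neighbours of $g_i'$ lie in its own class, a contradiction.

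Suppose that there are two inner classes $C$ and $C'$, both of size $q$. Then $b(C,D)=2$. Since $Q$ is connected, $b(C,C')=b(C',C)=1$, and therefore $b(C',C')=2$. By \eqref{eq:density}, $C'\cap L$ has three vertices, so it is a triangle. This triangle contains a neighbour of $r$, which contradicts Lemma~\ref{lem:leaf}(i).

\medskip\noindent\emph{Case $\nu=3$.}
Here $\sigma=1$, so $|C|=q$ and $b(C,D)=3$. From $|D|\,b(D,C)=3q$ we get $|D|=q$ or $|D|=3q$. If $|D|=q$, then $b(D,C)=3$, so no edge leaves $C\cup D$, although $G$ is connected and has $4q$ vertices. Hence $|D|=3q$ and $b(D,C)=1$. This says that $C$ is a perfect code with complement $D$.
\end{proof}

\subsection{The rigidity theorem}

We can now describe all lumpings of $G$.

\begin{theorem}\label{thm:rigid}
Every nontrivial lumping of $G(H)$ consists of a perfect code and its complement. The nontrivial lumpings of $G(H)$ are in bijection with the perfect codes of $H$.
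\end{theorem}
\begin{proof}
Let $\Pi$ be a nontrivial lumping. By Proposition~\ref{prop:many}, every leaf has $e\geq1$. By Proposition~\ref{prop:few}, $\Pi$ has two classes, and the smaller one is a perfect code that contains the root of every leaf. Conversely, every perfect code is the smaller class of a nontrivial lumping, by Example~\ref{ex:code}. The bijection now follows from Proposition~\ref{prop:codes}.
\end{proof}

\begin{corollary}\label{cor:cubic}
It is $\NP$-complete to decide whether a connected planar cubic graph has a nontrivial equitable partition. It is $\NP$-hard even to distinguish those with an equitable partition into two classes from those with no nontrivial equitable partition.
\end{corollary}
\begin{proof}
A partition can be checked in polynomial time, so the problem is in $\NP$. For hardness, take any planar cubic graph. Its order is even. If the order is not divisible by $4$, then there is no perfect code, and we add a triangular prism as a new component. If the order is now divisible by $12$, we add a copy of $K_4$. Neither step affects the existence of a perfect code. The result is a planar cubic graph $H$ of order $4$ or $8$ modulo $12$. Now apply Proposition~\ref{prop:codes} and Theorem~\ref{thm:rigid}.
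\end{proof}

For our graphs, the least number of classes of a lumping with more than one class is either $2$ or $n$. So, unless $\PT=\NP$, this number cannot be approximated in polynomial time within any factor smaller than $n/2$.

The result also covers the weaker notion of lumpability that only asks for the observed process to be Markov.

\begin{corollary}\label{cor:weak}
Let $(X_t)$ be the stationary simple random walk on a connected planar cubic graph. It is $\NP$-complete to decide whether $(f(X_t))$ is a Markov chain for some function $f$ that is neither constant nor injective.
\end{corollary}
\begin{proof}
For reversible chains, this process is Markov exactly when the level sets of $f$ form a lumping \cite{BR}. We recall the argument for the direction that is not immediate. Let $P$ be the transition matrix, which is symmetric, and let $E$ be the orthogonal projection onto the functions that are constant on level sets. The Markov property gives $EP^2E=(EPE)^2$. So $M=(I-E)PE$ satisfies $M^{\top}M=0$. Hence $PE=EPE$, which is the lumping condition. Now apply Corollary~\ref{cor:cubic}.
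\end{proof}

\section{Digraphs and coalgebras}\label{sec:directed}

Corollary~\ref{cor:cubic} already covers $3$-out digraphs. In this section we treat out-degree two, where the double count of Lemma~\ref{lem:bridge} is not available. We then show that the same instances work for every functor with a symmetry among its arguments.

\subsection{Out-degree two}

Fix a nonempty instance $\varphi$ of positive one-in-three satisfiability in which every variable occurs. We write $v\to\{v',v''\}$ to say that the two edges leaving $v$ end in $v'$ and $v''$.

\begin{definition}\label{def:two}
The $2$-out digraph $F=F(\varphi)$ has \emph{formula vertices} and \emph{ring vertices}. The formula vertices are $x^+$ and $x^-$ for each variable $x$, and $d_\kappa$, $u_\kappa$ and $h_\kappa$ for each clause $\kappa=(x,y,z)$. Their edges are
\begin{align*}
x^+&\to\{x^-,\alpha(x^+)\}, & x^-&\to\{x^+,\alpha(x^-)\}, & d_\kappa&\to\{y^-,\alpha(d_\kappa)\},\\
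u_\kappa&\to\{d_\kappa,z^+\}, & h_\kappa&\to\{u_\kappa,x^-\}.
\end{align*}
We call the vertices $x^+$, $x^-$ and $d_\kappa$ \emph{addressed}. Let $M$ be their number, and choose a prime $p$ with $2M<p\leq4M$. The ring vertices are $w_j$ and $b_j$ for $j\in\mathbb{Z}/p$, with
\[
w_j\to\{w_{j+1},b_j\},\qquad b_j\to\{t_j,t_j\}.
\]
Here $t_{2i}=h_\kappa$ if $\kappa$ is the $i$-th clause, and $t_j=w_j$ for all other $j$. Finally, $\alpha$ is a bijection from the addressed vertices to the \emph{addresses} $w_2,w_4,\dots,w_{2M}$.
\end{definition}

The digraph $F$ is strongly connected and has cycles of lengths $2$ and $p$, so it is primitive. Its only cycles through formula vertices alone are the cycles $x^+x^-$. Note also that if $w_{i+1}$ is an address, then $t_i=w_i$ and $w_i$ is not an address.

\begin{theorem}\label{thm:two}
The nontrivial lumpings of $F(\varphi)$ are exactly the partitions given by solutions of \eqref{eq:exactone}. They are in bijection with the solutions of $\varphi$.
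\end{theorem}
\begin{proof}
Let $\sim$ be the equivalence relation of a lumping with at least two classes. If $v\sim v'$, then the two successors of $v$ can be matched with the two successors of $v'$ so that matched vertices are equivalent.

\medskip\noindent\emph{No $w_j$ is equivalent to any $b_i$.}
A vertex equivalent to some $b_i$ has two equivalent successors. So $w_j\sim b_i$ implies $w_{j+1}\sim b_j$, and by induction $w_{k+1}\sim b_k$ for all $k$. In the quotient digraph, both edges leaving $[w_k]$ then end in $[w_{k+1}]$. The quotient is strongly connected, so it is a single cycle of double edges. Its length divides both $2$ and $p$. Hence there is only one class, a contradiction.

\medskip\noindent\emph{If $w_i\sim w_j$ for some $i\neq j$, then the lumping comes from a solution of \eqref{eq:exactone}.}
By the previous step, $w_{i+1}\sim w_{j+1}$ and $b_i\sim b_j$. Iterating this and using that $p$ is prime, we find that all $w_k$ lie in one class $W$ and all $b_k$ lie in another class $B$. A vertex in $W$ has one successor in each of these classes. Since $t_1=w_1$, a vertex in $B$ has both successors in $W$. By strong connectedness there are no other classes. So the characteristic function of $B$ satisfies \eqref{eq:exactone}.

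\medskip\noindent\emph{If the $w_j$ are pairwise inequivalent, then the lumping is discrete.}
We first show that each $w_j$ forms a class by itself. Otherwise $v_0\sim w_j$ for some formula vertex $v_0$. Then there is an infinite walk $v_0,v_1,\dots$ with $v_k\sim w_{j+k}$ for all $k$, and this walk never visits a vertex $b_i$. If it stayed among the formula vertices, then $v_k=v_{k+2}$ for large $k$, and so $w_{j+k}\sim w_{j+k+2}$, which is excluded. So the walk passes from some addressed vertex $v=v_k$ to its address. With $i=j+k$ we get $v\sim w_i$ and $\alpha(v)=w_{i+1}$. The other successor $v'$ of $v$ is therefore equivalent to $b_i$. But $v'$ is addressed, so $\alpha(v')\sim t_i=w_i$. Since $w_i$ is not an address, these are two distinct equivalent vertices among the $w_j$, a contradiction.

We now apply Lemma~\ref{lem:coherent}. If $\alpha(v)=w_{i+1}$, then $\Diamond_1\{w_{i+1}\}=\{v,w_i\}$, so $\{v\}$ is coherent for every addressed vertex $v$. The remaining singletons are
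\[
\{u_\kappa\}=\Diamond_1\{d_\kappa\},\qquad
\{h_\kappa\}=\Diamond_1\{u_\kappa\},\qquad
\{b_j\}=\Diamond_2\{t_j\}.
\]

\medskip
Together with Example~\ref{ex:golden}, this proves the first claim. It remains to solve \eqref{eq:exactone}. The equation at $b_j$ forces $\xi(b_j)=1$ and $\xi(t_j)=0$. The equation at $w_j$ then forces $\xi(w_j)=0$. Given these values, the equations at the addressed vertices and at $h_\kappa$ say that
\[
\xi(x^-)=1-\xi(x^+),\qquad \xi(d_\kappa)=\xi(y^+),\qquad \xi(u_\kappa)=\xi(x^+),
\]
for every variable $x$ and every clause $\kappa=(x,y,z)$, respectively. The equation at $u_\kappa$ becomes $\xi(x^+)+\xi(y^+)+\xi(z^+)=1$. So restriction to the vertices $x^+$ is a bijection onto the solutions of $\varphi$. Distinct solutions give distinct partitions, because $\xi^{-1}(1)$ is the class of $b_0$.
\end{proof}

\begin{corollary}\label{cor:kout}
For every $k\geq2$, it is $\NP$-complete to decide whether a primitive $k$-out digraph has a nontrivial lumping. Hence recognising totally simple primitive $k$-out digraphs is $\coNP$-complete.
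\end{corollary}
\begin{proof}
Add $k-2$ loops to every vertex of $F(\varphi)$. This does not change the lumpings, so Theorem~\ref{thm:two} gives the first claim. The second follows because a $k$-out digraph is totally simple if and only if it has no nontrivial lumping \cite[Section~4]{DR}.
\end{proof}

\subsection{A dichotomy for analytic functors}

A $k$-out digraph is a coalgebra for the functor $X\mapsto X^k/\mathrm{Sym}(k)$, while the transition structure of an automaton is a coalgebra for $X\mapsto X^k$. More generally, consider an analytic functor of the form
\begin{equation}\label{eq:analytic}
\fun{T}X=\coprod_{i\in I}X^{n_i}/\Gamma_i ,
\end{equation}
where $I$ is finite and each group $\Gamma_i\leq\mathrm{Sym}(n_i)$ acts by permuting coordinates. A finite $\fun T$-coalgebra is given by listing, for each state, a summand $i$ and a tuple of $n_i$ successors. An equivalence relation is a \emph{congruence} if equivalent states use the same summand $i$, and their tuples of successor classes lie in the same $\Gamma_i$-orbit. It is \emph{nontrivial} if it is neither the identity nor the total relation.

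\begin{theorem}\label{thm:dichotomy}
Let $\fun T$ be as in \eqref{eq:analytic}. Deciding whether a finite $\fun T$-coalgebra has a nontrivial congruence is in $\PT$ if all groups $\Gamma_i$ are trivial, and is $\NP$-complete otherwise.
\end{theorem}
\begin{proof}
The problem is clearly in $\NP$. Suppose that all groups are trivial. Given two distinct states, compute the least equivalence relation that relates them and that relates corresponding successors of related states. Stop with failure if two states with different summands become related. If the computation succeeds, it yields the least congruence that relates the two states. If it fails, there is no such congruence. So a nontrivial congruence exists exactly when, for some pair, the computation succeeds and does not yield the total relation.

Now suppose that $\Gamma_i$ is nontrivial. After renumbering the coordinates, we may assume that $1$ and $2$ lie in the same $\Gamma_i$-orbit. Turn $F(\varphi)$ into a $\fun T$-coalgebra by assigning to a vertex $v\to\{v',v''\}$ the tuple $(v',v'',v,\dots,v)$ in the summand $i$.

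A congruence of this coalgebra is a lumping of $F(\varphi)$ with $n_i-2$ loops added at each vertex. Hence it is a lumping of $F(\varphi)$. Conversely, by Theorem~\ref{thm:two}, a nontrivial lumping of $F(\varphi)$ is given by a solution $\xi$ of \eqref{eq:exactone}. A vertex with $\xi(v)=1$ has the tuple of values $(0,0,1,\dots,1)$. A vertex with $\xi(v)=0$ has $(1,0,0,\dots,0)$ or $(0,1,0,\dots,0)$, and these two tuples lie in the same $\Gamma_i$-orbit. So the lumping is a congruence. Thus the coalgebra has a nontrivial congruence if and only if $\varphi$ has a solution.
\end{proof}

\section{Conclusion}\label{sec:conc}

We asked whether one can decide efficiently that a Markov chain has some nontrivial lumping. Unless $\PT=\NP$ one cannot, even for the random walk on a planar cubic graph (Corollary~\ref{cor:cubic}) or on a primitive digraph of out-degree two (Corollary~\ref{cor:kout}). In both cases we determined \emph{all} lumpings of the instances. For this reason the hardness also holds for any restricted version of the problem that admits the two-class quotients used here. For the functors in \eqref{eq:analytic}, a single symmetry among the successors of a state is enough to make the problem hard (Theorem~\ref{thm:dichotomy}).

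Several questions remain. Adding loops extends our results to all larger degrees, but we have not treated simple $d$-regular graphs with $d\geq4$. For even $d$ such graphs have no bridges, so Lemma~\ref{lem:bridge} would have to be replaced by a statement about larger cuts. Is the problem still hard for $3$-connected cubic graphs? Does Theorem~\ref{thm:dichotomy} extend to all finitely presented set functors, and is closure of congruences under intersection the only reason for tractability?

\end{document}
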